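\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Ps}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rmax}{\operatorname{r_{max}}}
\newcommand{\ins}{\mathbin{\lrcorner}}
\newcommand{\Span}[1]{\left\langle\,#1\,\right\rangle}

\begin{document}

\title[Ternary quintics have rank at most ten]{A short proof that ternary quintics\\have rank at most ten}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Paris proved that the Waring rank of a ternary quintic, over an algebraically closed field of characteristic zero, never exceeds ten. We give a short proof of that bound, by applying Bertini's theorem on an apolar conic or cubic.
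\end{abstract}

\maketitle

\section{Introduction}

The Waring rank $\rk f$ of a form $f$ of degree $d$ is the least number of $d$-th powers of linear forms that add up to $f$. Over an algebraically closed field of characteristic zero, the rank of a general form is given by the Alexander--Hirschowitz theorem \cite{AH}. Much less is known about the maximum $\rmax(n,d)$ of the ranks of all forms of degree $d$ in $n$ variables. Kleppe \cite{K} showed that $\rmax(3,4)=7$ (see also \cite{D4}), and De Paris \cite{D5} showed that
\begin{equation}\label{Main}
\rmax(3,5)\le 10\;.
\end{equation}
The previous bound was twelve (see \cite{BD}), and the general estimates in \cite{BlT} and \cite{DA} give fourteen. Buczy\'nski and Teitler \cite{BuT}, working over the complex numbers, then proved that $xyz^3+y^4z$ has rank ten, so that \eqref{Main} is sharp. The purpose of this paper is to give a simpler proof of \eqref{Main}.

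The only earlier proof we know is that of \cite{D5}. There, a quintic is split into binary forms along at most four lines, whose union is apolar to it. In the main case, the lines and the splitting must be arranged so that the four summands simultaneously have ranks at most $2,2,3,3$. This takes explicit parameterizations of rank two loci, a study of families of binary quintics of high rank, and several reductions on the configuration of lines. None of this is used here.

Our approach is to keep the apolar curve in one piece. If a reduced curve $C$ is apolar to $f$, every line bundle $L$ on $C$ carries a linear series of divisors apolar to $f$. When that series has no base points, Bertini's theorem gives $\rk f\le\deg L$, whatever the components and singularities of $C$ may be. If $f$ has no apolar conics, we take for $C$ a general apolar cubic. The other apolar cubics cut on $C$ divisors of degree nine, but they may have base points. The key observation is that one more point removes them all: for $L=\Oh_C(3)(P)$, which has degree ten, a base point can occur only if $P$ lies on one of finitely many conics. If $f$ has a reduced apolar conic, ten points are cut on it by a quintic. If $f$ is apolar to a double line, we use either the nine intersections of two cubics, or the eight intersections of a conic and a quartic together with two points on the line.

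Several ingredients are borrowed. The study of rank through linear systems of apolar curves, with a distinction according to the apolar conics, is the method of \cite{K} for quartics; Remark~\ref{Base} also comes from there (see \cite[Lemma~9]{J}). Lemma~\ref{CI} is a standard use of Bertini's theorem (cf.\ \cite{RS} and \cite[Proposition~5.1]{LT}). The pairing in Definition~\ref{Series} is the familiar extension of catalecticants to line bundles on a curve (cf.\ \cite{EKS}), and ranks with respect to smooth elliptic curves are studied in \cite{B}. Finally, a decomposition of type $8+2$ was written down in \cite{BuT} for the form $xyz^3+y^4z$; the last case in the proof of Proposition~\ref{Conic} extends it. What we believe to be new is the twist by a point in Proposition~\ref{Cubic}, and the resulting proof of \eqref{Main}.

The Bertini argument is set up in Section~\ref{Anc}, and Section~\ref{Con} deals with apolar conics. The bound \eqref{Main} is Proposition~\ref{Bound}. The only results we quote without proof are the three textbook facts in Remark~\ref{Facts}.

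\section{Standing Notation}

The base field $\K$ is algebraically closed, of characteristic zero. We set $S_\bullet:=\K[x,y,z]$ and $S^\bullet:=\K[\alpha,\beta,\gamma]$, with homogeneous components $S_d$ and $S^d$. The variables $\alpha,\beta,\gamma$ act on $S_\bullet$ as the partial derivatives with respect to $x,y,z$, and the resulting action of $S^\bullet$ is denoted by $\ins$. It gives a perfect pairing $S^d\times S_d\to\K$ in each degree, to which the sign $\perp$ refers. Forms in $S^\bullet$ are regarded as equations of curves in the plane $\Ps S_1$, whose points are the subspaces $\Span{v}$ with $v\in S_1\setminus\{0\}$. We have
\begin{equation}\label{Ev}
p\ins v^d=\frac{d!}{(d-e)!}\,p(v)\,v^{d-e}\;,\qquad p\in S^e,\ v\in S_1,\ e\le d\;.
\end{equation}
Since scalars have fifth roots, a linear combination of $n$ fifth powers of linear forms has rank at most~$n$.

For $f\in S_5$, the space of forms of degree $e$ that are \emph{apolar} to $f$ is
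\[
I^e_f:=\left\{p\in S^e: p\ins f=0\right\}\;.
\]
A \emph{base point} of a space of forms, or of sections of a line bundle, is a point where all its elements vanish. Squarefree forms are understood to be nonzero. The degree of a line bundle on a reduced curve is the sum of its degrees on the components.

\begin{rem}\label{Base}
Let $1\le e\le 5$. A form $p\in S^e$ is apolar to $f$ if and only if $pq\ins f=0$ for all $q\in S^{5-e}$. Hence
\[
I^e_f=\left(S^{5-e}\ins f\right)^\perp\;.
\]
By \eqref{Ev}, it follows that $\Span{v}$ is a base point of $I^e_f$ if and only if $v^e\in S^{5-e}\ins f$.
\end{rem}

\begin{rem}\label{Facts}
We shall use the following facts.
\begin{enumerate}
\item[(a)] If $C$ is the plane curve defined by a nonzero $c\in S^a$, $a\ge1$, then the restriction map $S^e\to H^0(\Oh_C(e))$ is surjective, and its kernel consists of the multiples of $c$. This holds because line bundles on the plane have vanishing $H^1$ \cite[Theorem~III.5.1]{H}.
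\item[(b)] (Bertini's theorem.) A general member of a finite-dimensional linear system on a smooth variety is smooth, as a scheme, outside the base locus \cite[Corollary~III.10.9 and Remark~III.10.9.2]{H}. In particular, if a subspace of $S^a$ has finitely many base points, then its general element is squarefree.
\item[(c)] The annihilator in $\K[\beta,\gamma]$ of a nonzero form of degree $d$ in $\K[y,z]$ is generated by two coprime forms, whose degrees add up to $d+2$ \cite[Theorem~1.44(iv)]{IK}.
\end{enumerate}
\end{rem}

\section{Ancillary Lemmas on Apolar Curves}\label{Anc}

\begin{defn}\label{Series}
Let $f\in S_5$, and let $C$ be the curve defined by a squarefree form of positive degree that is apolar to $f$. By Remark~\ref{Facts}(a), there is a well-defined linear map
\[
\varphi:H^0(\Oh_C(5))\to\K\;,\qquad\varphi\left(p|_C\right):=p\ins f\quad\left(p\in S^5\right)\;.
\]
Given a line bundle $L$ on $C$, we set $M:=\Oh_C(5)\otimes L^{-1}$ and
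\[
V_L:=\left\{s\in H^0(L):\varphi(sm)=0\text{ for all }m\in H^0(M)\right\}\;.
\]
\end{defn}

\begin{lemma}\label{Free}
If $V_L$ has no base points on $C$, then $\rk f\le\deg L$.
\end{lemma}
\begin{proof}
A general $s\in V_L$ vanishes at none of the finitely many singular points of $C$, and on no whole component. By Bertini's theorem, applied to each component of the smooth locus of $C$, its zeros are simple. Thus they are $n:=\deg L$ distinct smooth points $\Span{v_1},\ldots,\Span{v_n}$ of $C$.

If $p\in S^5$ vanishes at these points, then $m:=p|_C/s$ is a regular section of $M$, and so $p\ins f=\varphi(sm)=0$. By \eqref{Ev}, this means that $\Span{v_1^5,\ldots,v_n^5}^\perp\subseteq\Span{f}^\perp$. Therefore $f\in\Span{v_1^5,\ldots,v_n^5}$.
\end{proof}

\begin{lemma}\label{CI}
Let $f\in S_5$ and $1\le a,b\le 5$. If $I^a_f$ contains a squarefree form and $I^b_f$ has no base points, then $\rk f\le ab$.
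\end{lemma}
\begin{proof}
Let $C$ be defined by that squarefree form, and let $L:=\Oh_C(b)$, which has degree $ab$. All sections of $M=\Oh_C(5-b)$ are restrictions of forms, so $V_L$ contains the restriction of $I^b_f$. Hence $V_L$ has no base points, and Lemma~\ref{Free} applies.
\end{proof}

\section{On Apolar Conics}\label{Con}

When an apolar conic exists, Lemma~\ref{CI} is enough to get the bound.

\begin{prop}\label{Conic}
If $f\in S_5$ and $I^2_f\ne 0$, then $\rk f\le 10$.
\end{prop}
\begin{proof}
Suppose first that $I^2_f$ contains a squarefree form. By Remark~\ref{Base}, either $f$ is a fifth power, or $I^5_f$ has no base points. In the latter case Lemma~\ref{CI} gives $\rk f\le 2\cdot 5$.

Suppose now that $I^2_f$ contains no squarefree forms. After a change of coordinates, we have $\alpha^2\ins f=0$. Setting $T_\bullet:=\K[y,z]$ and $T^\bullet:=\K[\beta,\gamma]$, we can write
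\[
f=xg+h\;,\qquad g\in T_4,\ h\in T_5\;.
\]
No nonzero $l\in T^1$ annihilates $g$, for otherwise $\alpha l$ would be a squarefree form in $I^2_f$. By Remark~\ref{Facts}(c), the annihilator of $g$ in $T^\bullet$ is then generated by two coprime forms $u,w$, of degrees $3,3$ or $2,4$. We shall lift them to apolar forms by means of the identity
\begin{equation}\label{Lift}
(p-\alpha k)\ins(xg+h)=p\ins h-k\ins g\;,\qquad p\in\{u,w\},\ k\in T^{\deg p-1}\;,
\end{equation}
which holds whatever $h\in T_5$ is. Since $u,w$ are coprime, any two such lifts $u-\alpha k$, $w-\alpha k'$ have no common zeros on the line $\alpha=0$.

\smallskip
\emph{Degrees $3,3$.} The map $T^2\to T_2$, $k\mapsto k\ins g$, is injective, hence bijective. By \eqref{Lift}, $I^3_f$ contains forms $u-\alpha k$ and $w-\alpha k'$. It also contains $\alpha^3$, so it has no base points. Its general element is therefore squarefree, and Lemma~\ref{CI} gives $\rk f\le 3\cdot 3$.

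\smallskip
\emph{Degrees $2,4$.} Choose a basis $v_1,v_2$ of $T_1$ with $u(v_1)\ne0$, $u(v_2)\ne 0$. By \eqref{Ev}, the forms $u^2\ins v_1^5$ and $u^2\ins v_2^5$ span $T_1$. Hence there are scalars $\lambda_1,\lambda_2$ such that
\[
h':=h-\lambda_1v_1^5-\lambda_2v_2^5
\]
satisfies $u^2\ins h'=0$. It suffices to show that $f':=xg+h'$ has rank at most eight.

The map $T_3\to T_1$ given by $u$ is surjective, being the transpose of multiplication by $u$. Its kernel is thus two-dimensional, and it contains the two-dimensional space $T^1\ins g$, so they coincide. In particular,
\[
u\ins h'\in T^1\ins g\;.
\]
The map $T^3\to T_1$, $k\mapsto k\ins g$, is surjective too, being the transpose of the injective map $T^1\to T_3$, $l\mapsto l\ins g$. In particular,
\[
w\ins h'\in T^3\ins g\;.
\]
By \eqref{Lift}, with $h'$ in place of $h$, we get forms $u-\alpha k\in I^2_{f'}$ and $w-\alpha k'\in I^4_{f'}$. Since $\alpha^2\in I^2_{f'}$ as well, $I^2_{f'}$ has finitely many base points, and so it contains a squarefree form. Moreover, $I^4_{f'}$ has no base points, because it contains all quartic multiples of $\alpha^2$, $u-\alpha k$ and $w-\alpha k'$. Lemma~\ref{CI} gives $\rk f'\le 2\cdot 4$.
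\end{proof}

When there are no apolar conics, we need the following information on apolar cubics.

\begin{lemma}\label{Finite}
If $f\in S_5$ and $I^2_f=0$, then $I^3_f$ has finitely many base points.
\end{lemma}
\begin{proof}
The map $S^2\to S_3$, $m\mapsto m\ins f$, is injective, so $\dim I^3_f=10-6=4$ by Remark~\ref{Base}. Suppose that there are infinitely many base points. Then the forms in $I^3_f$ have a nonconstant common factor $l$, which must be linear because $\dim I^3_f>3$. Thus $I^3_f=lU$, with $U\subset S^2$ of dimension four. The subspace $S^1U\subseteq S^3$ spanned by the products is orthogonal to the three-dimensional space $(lS^1)\ins f$. Hence
\[
\dim S^1U\le 7\;.
\]

On the other hand, four of the six quadratic monomials are leading monomials of elements of $U$, in the lexicographic order. Up to permuting the variables, the other two form one of the pairs
\[
\{\alpha^2,\beta^2\}\;,\quad\{\alpha^2,\alpha\beta\}\;,\quad\{\alpha^2,\beta\gamma\}\;,\quad\{\alpha\beta,\alpha\gamma\}\;.
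\]
The number of cubic monomials having all their quadratic divisors in the pair is, respectively, $2$, $2$, $1$, $0$. Each of the other cubic monomials is the leading monomial of an element of $S^1U$. Hence $\dim S^1U\ge 8$, a contradiction.
\end{proof}

\section{Decomposition Along an Apolar Cubic}

\begin{prop}\label{Cubic}
If $f\in S_5$ and $I^2_f=0$, then $\rk f\le 10$.
\end{prop}
\begin{proof}
By Lemma~\ref{Finite}, $I^3_f$ has finitely many base points $\Span{v_1},\ldots,\Span{v_n}$ (possibly none). By Remark~\ref{Base} and the hypothesis $I^2_f=0$, for each $i$ there is a unique $m_i\in S^2$ such that
\[
m_i\ins f=v_i^3\;.
\]
Since the base locus is finite, a general element of $I^3_f$ defines a reduced cubic $C$ that shares no component with any of the conics $m_i=0$. Let $l=0$ be a general line. It meets $C$ transversally at three smooth points $P,P',P''$, and
\begin{equation}\label{Off}
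\text{none of }m_1,\ldots,m_n\text{ vanishes at }P\;.
\end{equation}
In Definition~\ref{Series}, let us take
\[
L:=\Oh_C(3)(P)\;,\qquad M=\Oh_C(2)(-P)\;.
\]
The sections of $L$ are the rational sections of $\Oh_C(3)$ that are regular outside $P$ and have at most a simple pole at $P$. By Remark~\ref{Facts}(a), the sections of $M$ can be identified with the forms in $S^2$ that vanish at $P$. Note that $H^0(L)$ has no base points. Indeed, cubic forms generate $L$ outside $P$; and if $q\in S^4$ vanishes at $P'$ and $P''$ but not at $P$, then $q/l$ is a section of $L$ that generates it at $P$.

Since $\deg L=10$, by Lemma~\ref{Free} it suffices to prove that $V_L$ has no base points. Suppose that $\Span{v}\in C$ is one. Identify the fiber of $L$ at $\Span{v}$ with $\K$, and let $\varepsilon:H^0(L)\to\K$ be the evaluation map. It is nonzero, and it vanishes on $V_L$. By definition, $V_L$ is the common kernel of the functionals $s\mapsto\varphi(sm)$, with $m\in H^0(M)$. These form a vector space, so $\varepsilon$ is one of them. That is, there is a nonzero $m\in S^2$, vanishing at $P$, such that
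\[
\varphi(sm)=\varepsilon(s)\qquad\text{for all }s\in H^0(L)\;.
\]
Let us apply this to the sections given by cubic forms $p\in S^3$. On them, $\varepsilon$ factors through the fiber of $\Oh_C(3)$ at $\Span{v}$, so it is a scalar multiple of $p\mapsto p(v)$. By \eqref{Ev}, there is then $\lambda\in\K$ such that $p\ins(m\ins f)=p\ins\lambda v^3$ for all $p\in S^3$. Therefore
\[
m\ins f=\lambda v^3\;.
\]
We have $\lambda\ne 0$, because $m\ne 0$ and $I^2_f=0$. By Remark~\ref{Base}, $\Span{v}=\Span{v_i}$ for some $i$, and by uniqueness $m$ is a nonzero scalar multiple of $m_i$. Since $m$ vanishes at $P$, this contradicts \eqref{Off}.
\end{proof}

\begin{prop}[De Paris]\label{Bound}
Every ternary quintic $f$ over an algebraically closed field of characteristic zero satisfies $\rk f\le 10$.
\end{prop}
\begin{proof}
Apply Proposition~\ref{Conic} if $I^2_f\ne 0$, and Proposition~\ref{Cubic} if $I^2_f=0$.
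\end{proof}

\end{document}
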